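# Equilibrium payoffs of repeated games with imperfect monitoring are uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The folk theorem describes the equilibrium payoffs of a repeated game with perfect monitoring. Extending it to arbitrary finite signals is a long-standing problem, open even for two players. We prove that no computable extension exists. Deciding whether a vector is a uniform equilibrium payoff of a finite two-player repeated game is $\Pi^0_2$-complete, even if one player observes nothing. We determine exactly which numbers occur as a player's best equilibrium payoff, and we obtain a finite game whose best equilibrium payoff is attained by no computable strategy profile. Under discounting, it is undecidable whether patient players can cooperate efficiently or cannot cooperate at all. With five players, the individually rational payoff is itself uncomputable. The main tool is a rigidity theorem: in certain repeated games, every approximate equilibrium encodes a system of finite permutations obeying prescribed local rules.

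## 1. Introduction

A *game* $G$ has finitely many players, finite action sets and rational payoffs. Each action profile determines a rational probability distribution on a finite set of signal profiles. The same game is played in periods $1,2,\dots$, and there is no state variable. Players may randomize. They observe and remember only their own actions and signals.

Let $\gamma_n(\sigma)$ be the vector of expected average payoffs in the first $n$ periods, and let $G_n$ be the $n$-period game with these payoffs. A profile $\sigma$ is a *uniform equilibrium* if $\gamma_n(\sigma)$ converges and $\sigma$ is an $\varepsilon_n$-equilibrium of $G_n$ with $\varepsilon_n\to0$. The set of the resulting limit-of-means payoffs is denoted $E(G)$.

### Previous results

Under perfect monitoring, $E(G)$ is the set of feasible and individually rational payoffs [2]. Knoblauch [15] and Nachbar and Zame [21] found computable strategies with no computable best response. Dargaj and Simonsen [6, 7] characterized the two-player games where this happens. Their limit-of-means criterion is efficiently decidable thanks to the folk theorem, and they ask what happens with imperfect information, mixed strategies and more players. In these results the noncomputability is planted in a strategy. The equilibrium payoff set remains computable, and its rational points are attained by computable equilibria.

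With imperfect monitoring, the equilibrium payoff set is itself the main unknown; see the survey [23]. Lehrer characterized it for semi-standard signals [17], and for two players with deterministic signals and observable payoffs [18]. There are characterizations when a mediator is added [18, 22], and discounted folk theorems under identifiability assumptions [10, 24]. The individually rational payoff is known for special signal structures [11, 12].

On the negative side, the three-player minmax is NP-hard to approximate [3]. Undecidability is known for models with a state variable [19, 25], where the state carries a computation. To my knowledge, no undecidability result was known for the equilibrium payoffs of a repeated game.

### New results

Call $\theta$ a *$\Pi_2$ real* if $\theta=\inf_m\sup_k r(m,k)$ for a computable function $r:\mathbb N^2\to\mathbb Q$.

**Theorem 1.**

(a) For every game $G$, the number $\max\{x_1:x\in E(G)\}$ is a $\Pi_2$ real.

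(b) For every $\Pi_2$ real $\theta\in[0,1]$ there is a two-player game with $E(G)=[0,\theta]\times\{0\}$. The game can be computed from a program for $r$.

**Corollary 2.**

(a) Deciding whether a rational vector lies in $E(G)$ is $\Pi^0_2$-complete. This holds even for two-player games promised to have $E(G)=\{(0,0)\}$ or $E(G)=[0,1]\times\{0\}$.

(b) For two-player games with payoffs in $[0,1]$, no algorithm approximates a player's best equilibrium payoff within any constant smaller than $1/2$.

(c) There is a two-player game with a unique Pareto-optimal equilibrium payoff, such that no computable strategy profile has this limit-of-means payoff.

The game in (c) rules out semialgebraic descriptions of $E(G)$. It also rules out formulas that range over finitely many bounded real parameters subject to computable non-strict inequalities, such as entropy constraints. The maximum given by such a formula can be approximated from above by an algorithm, whereas ours is not the limit of any computable sequence.

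Undecidability also holds for exact equilibria under discounting.

**Theorem 3.** From a Turing machine $M$ one can compute a two-player game and a rational $g>0$ with the following properties. The sum of the stage payoffs never exceeds $1+g$.

(a) If $M$ does not halt, both players get $0$ in every period of every Nash equilibrium, for every discount factor and every finite horizon.

(b) If $M$ halts, then for all discount factors close to $1$ there is a sequential equilibrium with stage payoffs $(1,g)$ from some period on. That period does not depend on the discount factor.

In Theorems 1 and 3 the second player observes nothing, and the first observes her action through a fixed noisy channel.

The *individually rational payoff* of a player $V$ is the long-run minmax $\inf_n\min_{\sigma_{-V}}\max_{\sigma_V}\gamma^V_n(\sigma)$, where the other players randomize independently.

**Theorem 4.** For five-player games, deciding whether a player's individually rational payoff is $0$ is $\Pi^0_2$-hard. In particular, no algorithm computes that payoff to a requested precision.

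Theorem 1 is analogous to the classification of entropies of tiling systems [14], and Corollary 2(a) to a theorem on nonlocal games [20].

**Scope.** Our games have random private signals, and players need not observe their payoffs. They violate the identifiability assumptions of [10, 24]. The two-player results do not concern Lehrer's more permissive lower equilibrium [16].

### The idea

A repeated game has no state, so its payoffs cannot compare two periods. Incentives have to force the players to connect the periods themselves.

Player B emits pairs of bits, and a coin unknown to her selects the bit that player A sees. Player A must later predict one bit of another pair, at a position that B cannot predict. The natural solution is for B to repeat an old pair and for A to reuse the old coin.

We prove that this is essentially the only solution, by running A twice against the same actions of B with coupled coins. An entropy inequality forces each predicted position to copy a single past coin. Small perturbations of the coupling then show that these references to the past are permutations satisfying prescribed relations.

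## 2. Preliminaries

The following description is standard; compare [23].

**Lemma 5.** A vector $x$ lies in $E(G)$ if and only if, for every $\varepsilon>0$, some $G_n$ has an $\varepsilon$-equilibrium with payoff within $\varepsilon$ of $x$.

*Proof.* Necessity is immediate. Conversely, let $\sigma_k$ be a $1/k$-equilibrium of $G_{n_k}$ with payoff within $1/k$ of $x$. For $k=1,2,\dots$, play $kn_{k+1}$ blocks of $\sigma_k$. Start each block with fresh randomization and ignore earlier signals. A deviator gains at most $1/k$ per period in each complete block of $\sigma_k$. The last incomplete block is a vanishing fraction of the horizon. ∎

Thus $E(G)$ is compact. It is nonempty because it contains the static Nash payoffs.

### Tests

Let $S$ be a finite set of generators. A *structure* is a finite set $\Omega$ with a permutation for each generator, so the free group on $S$ acts on $\Omega$. A *test* $T$ is a Boolean combination of finitely many statements "$wx=w'x$" about a point $x$, where $w,w'$ are group words. Let $\operatorname{fail}(\Omega)$ be the number of points that fail $T$.

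A *model* of $T$ is a sequence of nonempty structures with $\operatorname{fail}(\Omega_n)/|\Omega_n|\to0$. Along such a sequence, "almost every point" means all but a vanishing fraction of the points.

Given a distinguished word $w_*$, let $\operatorname{fix}(\Omega)$ be its number of fixed points. Define
$$\theta(T)=\sup_{\text{models}}\ \limsup_n\frac{\operatorname{fix}(\Omega_n)}{|\Omega_n|},$$
with $\theta(T)=0$ if there is no model.

We use two external results.

**Fact A** (Bowen, Chapman, Lubotzky and Vidick [4, Theorems 7.3 and 7.4 and the proof of Corollary 7.5], with [5]). From a Turing machine $M$ one can compute a test $T_M$ and a rational $\kappa_M>0$ such that:

- if $M$ halts, some nonempty structure has $\operatorname{fail}(\Omega)=0$;
- otherwise every structure has $\operatorname{fail}(\Omega)\ge\kappa_M|\Omega|$.

Their tests draw one of finitely many challenges at random. We take the conjunction of these challenges.

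**Fact B** (Aubrun and Sablik [1], Durand, Romashchenko and Shen [8], improving Hochman [13]). Let $\Sigma$ be finite, and let $X\subseteq\Sigma^{\mathbb Z^2}$ be defined by a computably enumerable set of forbidden patterns. There is a finite set of $\Sigma$-labelled tiles, with finitely many local rules, whose tilings of $\mathbb Z^3$ have the following labelings and no others: the elements of $X$, extended constantly in the third direction.

## 3. The game of a test

Fix a test $T$, a word $w_*$ and a rational $g\in[0,1]$. Let $W$ be a ball around $1$ in the free group that contains $S$, $w_*$ and all words of $T$. The *pattern* of a point $x$ is the partition of $W$ according to the value of $wx$. There is a set $\mathcal P$ of partitions such that $x$ passes $T$ exactly when its pattern is in $\mathcal P$.

### Slots and links

For $i\in\{0,1\}$, the *slots of type $i$* are the symbols $[a,i]$ for $a\in S\cup\{1\}$ and $(w,i)$ for $w\in W$. For every $a\in S\cup\{1\}$ and every $w$ with $w,aw\in W$, form the quadruple
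$$\big([a,0],\ [a,1],\ (w,0),\ (aw,1)\big).$$
Number the quadruples $h=1,2,\dots$. Let $L$ consist of $2^h$ copies of the $h$-th quadruple. Its elements are *links*, and the four slots of a link $\ell$ are written $\ell1,\dots,\ell4$.

Number the slots $j=1,\dots,J$, and let $n_j$ be the number of links containing $j$. Put
$$Q=8J(J+|L|),\qquad m_j=Q^{J+1}+Q^j,\qquad \lambda_j=2m_j+n_j,\qquad \Lambda_i=\sum_{j\text{ of type }i}\lambda_j .$$

**Lemma 6.** If integers $c_j\ge-1$ satisfy $\sum_j\lambda_jc_j=0$, then all $c_j=0$.

*Proof.* The $\lambda_j$ are within a factor $2$ of each other, so $|c_j|\le2J$. We have
$$\sum_jn_jc_j+\sum_j2c_jQ^j+\Big(2\sum_jc_j\Big)Q^{J+1}=0 .$$
The coefficient of each power of $Q$ is an integer of absolute value less than $Q$. Reducing successively modulo $Q$ shows that all of them vanish. ∎

### Packages and signals

A *token* is a function $y:\mathbb F_2\to\mathbb F_2$. Its *slope* is $\partial y=y(0)+y(1)$. A *package* consists of the following tokens.

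- Each slot $j$ has $m_j$ *ports*. Each port holds a *new* token of the type of $j$ and an *old* token assigned to $j$.
- Each link $\ell$ holds new tokens $\nu_\ell^0,\nu_\ell^1$ of types $0,1$, and old tokens $y_\ell^1,\dots,y_\ell^4$ assigned to its four slots.

There are $\Lambda_i/2$ new tokens of type $i$.

Player B is either *idle* or *active*. When active, she chooses a package. She never observes anything.

If B is idle, player A observes a blank. Otherwise nature tosses two fair coins $s_0,s_1\in\mathbb F_2$, and A observes:

- the two coins;
- the value $\nu(s_i)$ of every new token $\nu$ of type $i$, as in oblivious transfer;
- the slope of the old token of every port;
- the bits $\partial y_\ell^1+\partial y_\ell^2$ and $\partial y_\ell^3$ for every link $\ell$.

We call the last two items the *slope bits*. Write the whole signal as $v\in\mathbb F_2^d$.

### Forecasts and bets

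A *forecast* consists of a position $\tau_j\in\mathbb F_2$ for each slot, together with:

- a prediction of $y(\tau_j)$ for each old token $y$ assigned to slot $j$;
- a prediction of $\partial y^3_\ell+\partial y^4_\ell$ for each link $\ell$.

The forecast is *wrong* if any of these predictions about the current package is incorrect.

For a partition $\Pi$ of $W$, let $V_\Pi\subseteq\mathbb F_2^W$ be the space of vectors that are constant on its blocks. Write $\tau^\circ=(\tau_{(w,0)})_{w\in W}$. For each $\Pi\notin\mathcal P$ and each coset $Z$ of $V_\Pi$, define
$$\varphi_Z(\tau)=c_W\big(2-|Z|\,\mathbf 1[\tau^\circ=0]-4\,\mathbf 1[\tau^\circ\notin Z]\big),\qquad c_W=\frac1{2+2^{|W|}}.$$
These functions have two properties.

- If $\tau^\circ$ is uniform on $Z$, then $\mathbb E\varphi_Z\ge c_W$.
- If $\tau^\circ$ is uniform on $V_{\Pi'}$ with $\Pi'\in\mathcal P$, then $\mathbb E\varphi_Z\le0$.

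For the second property, note that $V_{\Pi'}\ne Z$. Either $V_{\Pi'}\subsetneq Z$, and then $|Z|\Pr(\tau^\circ=0)\ge2$, or $\Pr(\tau^\circ\notin Z)\ge1/2$.

Let $\Phi$ consist of the zero function, all $\varphi_Z$, all $\pm(-1)^{\tau_j}$ and all $\pm(-1)^{\tau_{\ell3}+\tau_{\ell4}}$. These functions take values in $[-1,1]$.

### Actions and payoffs

Player A chooses a forecast, chooses to *commit* or *abstain*, and chooses a bet $D\subseteq\mathbb F_2^d$. Put $\beta_D(v)=\mathbf 1[v\in D]-2^{-d}|D|$.

An active B chooses a package, a bet $\varphi\in\Phi$, and whether to make a *gift*. A gift is *false* if $\tau_{(w_*,0)}\ne\tau_{(1,0)}$.

If B is idle, both players get $0$. Otherwise, with words denoting indicators,
$$u_A=\text{gift}+\beta_D(v)-\text{commit}\cdot\big(\text{wrong}+2\,\mathbf 1[\varphi\ne0]\big),$$
$$u_B=g-2\,\mathbf 1[D\ne\emptyset]-2\,\text{abstain}+\text{commit}\cdot\big(\varphi(\tau)-\text{false gift}\big).$$
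Averaging over the coins makes these functions of the action profile. This defines the game $G(T,g)$. For B to idle and A to abstain is a static Nash equilibrium.

## 4. Honest play

Let $\Omega$ be a nonempty structure. Divide time into blocks of length $|\Omega|$, and write periods as $(k,x)$ with $k\ge1$ and $x\in\Omega$. In period $(k,x)$:

- slot $[a,0]$ *cites* period $(k-1,x)$;
- slot $[a,1]$ cites period $(k-1,ax)$;
- slot $(w,i)$ cites period $(k-2,wx)$.

**B's strategy.** She is active, bets $0$, and draws all new tokens independently and uniformly. She also draws fictitious new tokens for blocks $-1$ and $0$. Each old token copies a new token from the period that its slot cites. A port copies from the same port, $y_\ell^1$ and $y_\ell^3$ copy $\nu^0_\ell$, and $y_\ell^2$ and $y_\ell^4$ copy $\nu^1_\ell$. She makes a gift when $k\ge3$ and $w_*x=x$.

**A's strategy.** He always bets $\emptyset$. He abstains in blocks $1$ and $2$, and forever after seeing a blank. Otherwise he commits. For $\tau_j$ he uses the coin of the type of $j$ from the cited period, and he predicts the token values that he saw there. For a link with parameters $a,w$, he predicts that $\partial y_\ell^3+\partial y_\ell^4$ equals the bit $\partial y_\ell^1+\partial y_\ell^2$ that he saw in period $(k-1,wx)$.

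**Lemma 7.**

(a) Under honest play, the signals are independent and uniform. From block $3$ on, no forecast is wrong and no gift is false.

(b) Against B's strategy, A's strategy maximizes his expected payoff in every period.

(c) Fix any sequence of actions of B. If A commits in period $(k,x)$ and $x$ passes $T$, then B's expected payoff in that period is at most $g$.

*Proof.* (a) For a link with parameter $a$, pair the token $\nu^0_\ell$ of period $(k,x)$ with the token $\nu^1_\ell$ of period $(k,ax)$. This pair reappears once as $(y^1_\ell,y^2_\ell)$ in block $k+1$ and once as $(y^3_\ell,y^4_\ell)$ in block $k+2$. The claims about forecasts and gifts now follow from the definitions.

The following bits are independent and uniform: the coins, the value of each new token at its coin, the slope of each new port token, and the bits $\partial\nu^0_\ell+\partial\nu^1_\ell$ and $\partial\nu^0_\ell$ of each pair. Every signal bit is one of these, and none is shown twice.

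(b) A cannot affect the gifts. By (a), all his bets have mean zero. The remaining term of $u_A$ is nonpositive, and it is zero under honest play.

(c) The law of $\tau$ does not depend on B's packages. Each $\tau_j$ is a fair coin. The coins $\tau_{\ell3}$ and $\tau_{\ell4}$ have different types, so they are independent. The vector $\tau^\circ$ is uniform on $V_\Pi$, where $\Pi\in\mathcal P$ is the pattern of $x$. Hence every $\varphi\in\Phi$ has mean at most zero. ∎

## 5. Rigidity

Fix an arbitrary strategy profile and a horizon $n$. Let $b$ be B's sequence of actions, $s$ the sequence of coins, and $\omega$ A's private random seed. We toss unseen coins in idle periods too.

Since B observes nothing, $b$, $s$ and $\omega$ are independent. The signal sequence $v=(v_t)$ is a function of $(b,s)$. A's action in period $t$ is a function of $(\omega,v_{<t})$.

Let $\alpha_t$ be the indicator that B is active in period $t$, and put $\bar\alpha_t=\mathbb E\alpha_t$. An active period is *foul* if A abstains, the forecast is wrong, a gift is false, $D\neq\emptyset$, or $\varphi\neq0$. Define
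$$f_t=\Pr(t\text{ is foul}),$$
$$X_t=\mathbb E\big[\alpha_t\,\|\operatorname{Law}(v_t\mid v_{<t},\alpha_t=1)-\text{uniform}\|_{TV}\big],$$
$$Y_t=\mathbb E\big[\alpha_t\max_{\varphi\in\Phi}\mathbb E(\varphi(\tau_t)\mid b)\big].$$
The *defect* of period $t$ is $e_t=f_t+X_t+Y_t$. It does not depend on the horizon.

**Theorem 8 (rigidity).** There is a constant $C$, computable from $T$ and $w_*$, with the following property. Put $N=\sum_{t\le n}\bar\alpha_t$, let $0<\eta\le1$, and suppose that $\sum_{t\le n}e_t\le\eta^{32}N$. Then there is a random structure $\Omega$, possibly empty, such that
$$\mathbb E|\Omega|=N,\qquad \mathbb E\operatorname{fail}(\Omega)\le C\eta N,\qquad \mathbb E\operatorname{fix}(\Omega)\ge\mathbb E[\text{number of gifts}]-C\eta N.$$

The rest of this section proves Theorem 8. All implicit constants are computable from $T$ and $w_*$. Entropy is measured in bits.

Let $U_i$ be the set of pairs $(t,i)$ with $t\le n$ active, and let $U=U_0\cup U_1$. These sets are functions of $b$. For a coin index $u$, write $\chi_u(s)=(-1)^{s_u}$.

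### Step 1. An entropy inequality

Let $\xi\in\mathbb F_2^{[n]\times\{0,1\}}$ have any conditional law given $b$. Let $\omega'$ be a second seed, with $(b,\xi)$, $s$, $\omega$, $\omega'$ independent. Run A a second time against the same $b$, using the coins $s+\xi$ and the seed $\omega'$. Primes refer to this second run. Given $(b,\xi)$, each run has the original conditional law given $b$.

Put $P_{jt}=(-1)^{\tau_{jt}+\tau'_{jt}}$. We claim that
$$\mathbb E\sum_{t\text{ active}}\Big[\sum_i\Lambda_i\chi_{(t,i)}(\xi)-\sum_j\lambda_jP_{jt}+\sum_\ell\big(P_{\ell1,t}P_{\ell2,t}-P_{\ell3,t}P_{\ell4,t}\big)\Big]\le4I(\xi;b)+O(\eta^{16}N).\tag{1}$$

Say that slot $j$ *splits* in period $t$ if $P_{jt}=-1$. If both forecasts are correct, then together they determine the following slope bits:

- the slope bit of every port whose slot splits;
- the bit $\partial y_\ell^1+\partial y_\ell^2$, if both $\ell1$ and $\ell2$ split;
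- the bit $\partial y_\ell^3$, if $\ell3$ or $\ell4$ splits.

The last item uses the predicted value of $\partial y_\ell^3+\partial y_\ell^4$. The number of bits in this list is
$$K_t=\sum_jm_j\frac{1-P_{jt}}2+\sum_\ell\Big[\frac{(1-P_{\ell1,t})(1-P_{\ell2,t})}4+1-\frac{(1+P_{\ell3,t})(1+P_{\ell4,t})}4\Big].$$

The two runs have the same slope bits. So, given $v_t$ and $\xi$, specifying $v'_t$ requires only the other values of the new tokens whose coin was flipped. The number of these values is
$$R_t=\sum_i\frac{\Lambda_i}2\cdot\frac{1-\chi_{(t,i)}(\xi)}2 .$$
Expanding shows that the bracket in (1) equals $4(K_t-R_t)$.

We now bound $H^*=H(v,v'\mid\xi,\omega,\omega')$ from both sides.

*Lower bound.* Every distribution $\mu$ on $\mathbb F_2^d$ satisfies $d-H(\mu)=O(\|\mu-\text{uniform}\|_{TV})$, as one sees by bounding relative entropy by $\chi^2$-divergence. Also $I(\xi;v)\le I(\xi;b,s)=I(\xi;b)$. Hence
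$$H^*\ge H(v)-I(\xi;b)\ge\sum_t\big[H(\alpha_t\mid v_{<t})+d\bar\alpha_t-O(X_t)\big]-I(\xi;b).$$

*Upper bound.* Reveal the two runs period by period. In period $t$, the conditioning already determines both forecasts, as well as $K_t$ and $R_t$.

First reveal $\alpha_t$, at an entropy cost of at most $H(\alpha_t\mid v_{<t})$. If the period is active, reveal whether either forecast is wrong. The probability that the period is active and one of them is wrong is at most $2f_t$. The binary entropy of $p$ is at most $2\sqrt p$, so this step costs $O(\sqrt{\bar\alpha_tf_t})$.

Finally reveal both signals. This takes at most $2d$ bits if a forecast is wrong, and at most $d-K_t+R_t$ bits otherwise. The latter number is always nonnegative, so
$$H^*\le\sum_t\Big[H(\alpha_t\mid v_{<t})+\mathbb E\,\alpha_t(d-K_t+R_t)+O\big(f_t+\sqrt{\bar\alpha_tf_t}\big)\Big].$$
By Cauchy–Schwarz, $\sum_t\sqrt{\bar\alpha_tf_t}\le\eta^{16}N$. Comparing the two bounds gives (1).

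### Step 2. Each position copies one coin

Condition on $b$. Let $F(s,\omega)$ be a $\pm1$-valued function that depends on $s$ only through the coins in $U$. Put
$$\hat F(u)=\mathbb E[F\chi_u(s)],\qquad \Delta(F)=1-\sum_{u\in U}\hat F(u)^2\ge0 .$$
We need three facts.

**(F1)** If the $\chi_u(\xi)$ are independent with mean $\rho\in[0,1]$, then
$$0\le\mathbb E[F(s,\omega)F(s+\xi,\omega')]\le(\mathbb EF)^2+\rho(1-\Delta(F))+\rho^2 .$$

Indeed, the middle term is the sum of the squared Fourier coefficients of $\mathbb E_\omega F$, with those of degree $k$ weighted by $\rho^k$.

**(F2)** For two such functions, $1-\Delta(F\tilde F)\le\Delta(F)+\Delta(\tilde F)$.

Let $o(F)$ be the probability that $F$ changes sign when all coins are flipped. This is the squared norm of the odd part of $F$, so $1-\Delta(F)\le o(F)$. A product changes sign only if one of its factors does not. Thus $o(F\tilde F)\le(1-o(F))+(1-o(\tilde F))$, and (F2) follows.

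**(F3)** For some $u\in U$ and some sign, $\Pr(F\ne\pm\chi_u(s))\le3\sqrt{\Delta(F)}$.

This is a weak form of the Friedgut–Kalai–Naor theorem [9]; here is a proof. We may assume that $\Delta=\Delta(F)<1/5$. Let $l=\sum_u\hat F(u)\chi_u$, so that $\mathbb E(l-F)^2=\Delta$. Since $\cos(\pi l)=-\cos(\pi(l-F))$,
$$\prod_u\cos(\pi\hat F(u))=\mathbb E\cos(\pi l)\le-1+5\Delta<0 .$$
Some factor is therefore at most $-1+5\Delta$. For that factor put $z=1-|\hat F(u)|\in[0,1]$. The factor equals $-\cos(\pi z)\ge-1+2z^2$, so $z^2\le5\Delta/2$. With the appropriate sign, $\Pr(F\ne\pm\chi_u)=z/2$. This proves (F3).

Now let $F_{jt}=(-1)^{\tau_{jt}}$. Apply (1) with $\xi$ independent of $b$ and distributed as in (F1), with $\rho=\eta^8$. Given $b$, the absolute means of $F_{jt}$ and of $F_{\ell3,t}F_{\ell4,t}$ are at most $\max_\varphi\mathbb E(\varphi(\tau_t)\mid b)$.

Use the lower bound of (F1) for $P_{\ell1,t}P_{\ell2,t}$. Use its upper bound for $P_{jt}$ and, together with (F2), for $P_{\ell3,t}P_{\ell4,t}$. Since $\Lambda_0+\Lambda_1=\sum_j\lambda_j$, we obtain
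$$\rho\;\mathbb E\sum_{t\text{ active}}\sum_j(\lambda_j-n_j)\Delta(F_{jt})\le O\Big(\eta^{16}N+\rho^2N+\sum_tY_t\Big)=O(\eta^{16}N).$$
Here $\lambda_j-n_j\ge2$, so the expected sum of the $\Delta(F_{jt})$ is $O(\eta^8N)$.

For each $b$, each slot $j$ and each active $t$, use (F3) to choose an index $p_j(t)\in U$ and a sign. Let $\epsilon_{jt}=\Pr(F_{jt}\ne\pm\chi_{p_j(t)}(s)\mid b)$. By Cauchy–Schwarz,
$$\mathbb E\sum_{t\text{ active}}\sum_j\epsilon_{jt}=O(\eta^4N).\tag{2}$$

For *every* law of $\xi$ allowed in Step 1, we have $\Pr(P_{jt}\ne\chi_{p_j(t)}(\xi)\mid b,\xi)\le2\epsilon_{jt}$. For $u\in U_i$, define the integer
$$r_u=\Lambda_i-\sum_j\lambda_j|p_j^{-1}(u)| .$$
Then (1) becomes the following inequality, with all characters evaluated at $\xi$:
$$\mathbb E\Big[\sum_{u\in U}r_u\chi_u+\sum_{t\text{ active}}\sum_\ell\big(\chi_{p_{\ell1}(t)}\chi_{p_{\ell2}(t)}-\chi_{p_{\ell3}(t)}\chi_{p_{\ell4}(t)}\big)\Big]\le4I(\xi;b)+O(\eta^4N).\tag{3}$$

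In the next two steps $\xi$ depends on $b$. We bound $I(\xi;b)$ by the expected relative entropy of $\operatorname{Law}(\xi\mid b)$ with respect to the uniform law. A sign with mean $z$ has relative entropy at most $z^2$ with respect to a fair sign. A small bias therefore has a quadratic cost on the right of (3) and a linear effect on the left.

### Step 3. The maps $p_j$ are nearly bijections

If $p_{\ell3}(t)=p_{\ell4}(t)$, one of the bets $\pm(-1)^{\tau_{\ell3}+\tau_{\ell4}}$ has conditional mean at least $1-2\epsilon_{\ell3,t}-2\epsilon_{\ell4,t}$. By (2) and the bound on $\sum_tY_t$, the expected number of such pairs $(t,\ell)$ is $O(\eta^4N)$.

Given $b$, let the $\chi_u(\xi)$ be independent, with mean $\eta^2\operatorname{sgn}(r_u)$ for $u\in U$ and mean $0$ elsewhere. Then $I(\xi;b)\le2\eta^4N$. Apart from the pairs $(t,\ell)$ just counted, each link term in (3) has conditional mean at least $-2\eta^4$. Therefore
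$$\mathbb E\sum_{u\in U}|r_u|=O(\eta^2N).$$

Suppose $u\in U_i$ and $r_u=0$. By Lemma 6, $u$ has exactly one preimage under each $p_j$ of type $i$. Hence, for each slot $j$ of type $i$, there is a bijection $\bar p_j$ from the active periods to $U_i$ that differs from $p_j$ in at most $\sum_u|r_u|$ periods.

### Step 4. The links impose relations

For the $h$-th quadruple $(j_1,j_2,j_3,j_4)$, define two perfect matchings between $U_0$ and $U_1$:
$$M_h=\{(\bar p_{j_1}(t),\bar p_{j_2}(t)):t\text{ active}\},\qquad M'_h=\{(\bar p_{j_3}(t),\bar p_{j_4}(t)):t\text{ active}\}.$$
Put $r_{uu'}=\sum_h2^h(\mathbf 1_{M_h}-\mathbf 1_{M'_h})(u,u')$. By uniqueness of binary expansions, $r_{uu'}$ is a nonzero integer whenever $(u,u')\in M_h\setminus M'_h$ for some $h$.

Replace every $p_j$ by $\bar p_j$ in (3). This changes the left side by $O(\eta^2N)$ and removes its linear terms. Thus
$$\mathbb E\sum_{u\in U_0,\,u'\in U_1}r_{uu'}\chi_u\chi_{u'}\le4I(\xi;b)+O(\eta^2N).$$

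Fix $h$. Given $b$, let $\xi$ have density
$$\prod_{(u,u')\in M_h}\big(1+\eta\operatorname{sgn}(r_{uu'})\chi_u\chi_{u'}\big)$$
with respect to the uniform law. Then $I(\xi;b)\le\eta^2N$. The product $\chi_u\chi_{u'}$ has mean $\eta\operatorname{sgn}(r_{uu'})$ for $(u,u')\in M_h$, and mean zero otherwise. Since $|M_h|=|M'_h|$, it follows that
$$\mathbb E|M'_h\setminus M_h|=\mathbb E|M_h\setminus M'_h|\le\mathbb E\sum_{(u,u')\in M_h}|r_{uu'}|=O(\eta N).$$

### Step 5. The structure

For $a\in S\cup\{1\}$, let $\mu_a=\bar p_{[a,1]}\circ\bar p_{[a,0]}^{-1}:U_0\to U_1$. Let $\Omega=U_0$, with each generator $a$ acting as $\mu_1^{-1}\mu_a$. Then $\mathbb E|\Omega|=N$.

Call an active period $t$ *good* if $p_j(t)=\bar p_j(t)$ for every slot, and
$$\bar p_{(aw,1)}(t)=\mu_a\,\bar p_{(w,0)}(t)$$
for every quadruple. By Steps 3 and 4, the expected number of active periods that are not good is $O(\eta N)$.

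In a good period, the relations for $(a,w)$ and for $(1,aw)$ give $p_{(aw,0)}(t)=a\,p_{(w,0)}(t)$. Put $x_t=\bar p_{(1,0)}(t)$. Since $W$ is a ball, induction on word length gives
$$p_{(w,0)}(t)=wx_t\qquad(w\in W).$$
So the conditional law of $\tau^\circ_t$ given $b$ is within total variation distance $\sum_j\epsilon_{jt}$ of the uniform law on a coset $Z$ of $V_\Pi$, where $\Pi$ is the pattern of $x_t$. This has two consequences for a good period.

- If $x_t$ fails $T$, then $\varphi_Z\in\Phi$, and $\mathbb E(\varphi_Z(\tau_t)\mid b)\ge c_W-2\sum_j\epsilon_{jt}$.
- If there is a gift and $w_*x_t\ne x_t$, then $\Pr(t\text{ is foul}\mid b)\ge\frac12-\sum_j\epsilon_{jt}$.

By (2) and the bound on the defects, each case occurs in an expected $O(\eta^4N)$ periods. The map $t\mapsto x_t$ is a bijection from the active periods to $\Omega$. Theorem 8 follows. ∎

## 6. The equilibria of $G(T,g)$

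Fix any profile. We consider four deviations, and write $\Gamma^k_t$ for the deviator's expected gain in period $t$ from the $k$-th of them.

1. A always abstains and bets $\emptyset$.
2. B always idles.
3. A changes only his bets. He chooses the best $D$ given $v_{<t}$ and $\alpha_t=1$.
4. B changes only her bets. She chooses the best $\varphi$ given her original actions before period $t$.

In an active period, $u_A+u_B\le\text{gift}+g-\text{foul}$. The first deviation earns exactly the gifts, and the second earns $0$. Hence $\Gamma^1_t+\Gamma^2_t\ge f_t-g\bar\alpha_t$.

Each player's original bet pays at most $1$, and pays only in foul periods. Thus $\Gamma^3_t\ge X_t-f_t$. Similarly $\Gamma^4_t\ge Y_t-2f_t$, where the second $f_t$ accounts for A's abstentions. Altogether,
$$\Gamma_t:=4\Gamma^1_t+4\Gamma^2_t+\Gamma^3_t+\Gamma^4_t\ \ge\ e_t-4g\bar\alpha_t.\tag{4}$$

**Proposition 9.** $E(G(T,0))=[0,\theta(T)]\times\{0\}$.

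*Proof.* The static equilibrium gives $(0,0)$. By Lemma 7, honest play on $\Omega$ is an $\varepsilon$-equilibrium of $G_n$ with
$$\varepsilon=\operatorname{fail}(\Omega)/|\Omega|+O(|\Omega|/n).$$
Its payoff tends to $(\operatorname{fix}(\Omega)/|\Omega|,0)$. B may also omit each gift with any fixed probability, which does not affect incentives. Lemma 5 now gives $[0,\theta(T)]\times\{0\}\subseteq E(G(T,0))$.

For the converse, fix $\zeta>0$. By the definition of $\theta(T)$, there is $\kappa>0$ such that every structure with $\operatorname{fail}(\Omega)\le\kappa|\Omega|$ has $\operatorname{fix}(\Omega)\le(\theta(T)+\zeta)|\Omega|$. Hence every structure satisfies
$$\operatorname{fix}(\Omega)\le(\theta(T)+\zeta)|\Omega|+\operatorname{fail}(\Omega)/\kappa.\tag{5}$$

Consider an $\varepsilon$-equilibrium of $G_n$ with $\varepsilon$ small. By (4), $\sum_te_t\le10\varepsilon n$. In particular, foul periods have frequency $O(\varepsilon)$. The payoff is therefore within $O(\varepsilon)$ of $(q,0)$, where $q$ is the expected frequency of gifts.

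If $N\le\sqrt\varepsilon\,n$, then $q\le\sqrt\varepsilon$. Otherwise Theorem 8 applies with $\eta=(10\sqrt\varepsilon)^{1/32}$, and (5) gives
$$q\le\theta(T)+\zeta+C\eta(1+1/\kappa).$$
Let $\varepsilon\to0$, and then let $\zeta\to0$. ∎

**Proof of Theorem 3.** Take $T_M$ and $\kappa_M$ from Fact A, and let $w_*=1$. Choose a rational $\eta\in(0,1]$ with $C\eta<\kappa_M$, and put $g=\eta^{32}/8$. The game is $G(T_M,g)$. We have already seen that $u_A+u_B\le1+g$.

(a) Suppose $M$ does not halt. For every profile and every $n$, we have $\sum_{t\le n}e_t\ge8g\sum_{t\le n}\bar\alpha_t$. Otherwise $N>0$, and Theorem 8 would give $\kappa_MN\le C\eta N$. By (4),
$$\sum_{t\le n}\Gamma_t\ge4g\sum_{t\le n}\bar\alpha_t\qquad\text{for all }n .$$
A discounted sum is a positive combination of partial sums, so the same inequality holds for discounted sums. In a Nash equilibrium the left side is at most $0$. Hence B is always idle.

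(b) Suppose $M$ halts. Use honest play on a structure with no failing point. By Lemma 7, A's strategy is a best response. B's stage payoff is $g-2$ in the first two blocks and $g$ afterwards. Its discounted total is positive for all discount factors close to $1$.

Consider a pure deviation of B. Before she first idles, she earns at most her honest payoff in each period, by Lemma 7(c). From then on she earns at most $0$. Her payoff is thus at most a partial sum of the honest discounted stream. No partial sum exceeds the positive total, so honest play is a Nash equilibrium.

To make it sequential, let B idle forever once she has idled. After any other deviation of her own, let her play an optimal continuation against A's strategy. Take beliefs as a limit along completely mixed perturbations of this profile.

Every signal history without a blank has positive probability, and A's actions affect neither B nor the signals. So A's beliefs at such a history are the on-path beliefs, and his strategy is optimal there. After a blank, both players know that the static equilibrium is played forever. The profile is therefore a sequential equilibrium. Its stage payoffs are $(1,g)$ from block $3$ on. ∎

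## 7. Tests realize every $\Pi_2$ real

Tests may refer to a finite coloring of the points. Encode each bit of the color by whether an extra generator fixes the point. To realize a given coloring, take two copies of the structure, and let each extra generator fix or swap the two copies of each point.

We also use the following observation repeatedly. If almost every point has some property, then for almost every $x$ the property holds at $wx$ for all $w$ in any fixed finite set. This is because words act as permutations.

The next lemma replaces infinitely many tests by one, in the spirit of Higman's embedding theorem.

**Lemma 10.** Let $T_1,T_2,\dots$ be a computable sequence of tests over the same generators $S$. There is a test $T$, over a larger finite set of generators, such that:

(a) every model of $T$ restricts to a common model of all the $T_i$;

(b) for every common model $(\Omega_n)$ of the $T_i$, some model of $T$ has an $n$-th term that restricts to a disjoint union of copies of $\Omega_n$, for all $n$.

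*Proof.* Write $T_i$ as a Boolean function of bits $\mathbf 1[w_kx=x]$, for $k=1,\dots,r$. Its *program* is the string
$$\#\,w_1\,\#\,w_2\,\#\cdots\#\,w_r\,\#,$$
with each word spelled in the order in which its letters act. Let $l_i$ be the length of this string. An *$i$-transcript* is the program with one bit attached to each symbol. It is *accepting* if the bits at the $r$ closing symbols $\#$ satisfy $T_i$.

Let $\Sigma=(S^{\pm1}\cup\{\#\})\times\{0,1\}$. Define $X\subseteq\Sigma^{\mathbb Z^2}$ by requiring that, for each $i$, every rectangle of width $2l_i$ and height $2^i$ contains a horizontal accepting $i$-transcript. Apply Fact B to $X$.

The test $T$ has new generators $h_1,h_2,h_3,\psi$, and it colors the points by tiles. Each point thus carries a symbol and a bit. Write $h^z=h_1^{z_1}h_2^{z_2}h_3^{z_3}$. At a point $x$, the test requires the following.

1. The $h_k^{\pm1}$ commute at $x$ with one another and with all letters of $S^{\pm1}$.
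2. The map sending $z$ to the tile of $h^zx$ obeys the local tiling rules at the origin.
3. If the symbol of $x$ is a letter $a$, then $\psi h_1x=h_1a\psi x$.
4. If the symbol of $x$ is $\#$, then $\psi h_1x=h_1x$, and the bit of $x$ is $\mathbf 1[\psi x=x]$.

(a) Fix $i$. By compactness, every locally legal tiling of a large enough cube contains a horizontal accepting $i$-transcript. In a model of $T$, almost every $x$ has the four rules satisfied throughout any fixed neighborhood. So such a transcript occurs among the nearby points $h^zx$.

Along this transcript, rules 3 and 4 reset $\psi$ to the identity after each $\#$ and then multiply it by the successive letters. By rule 1, the bit closing $w_k$ is therefore $\mathbf 1[w_kx=x]$. Hence $x$ passes $T_i$.

(b) For each $x\in\Omega_n$, define an element of $X$ as follows. Each row with index $z_2\equiv2^{i-1}\pmod{2^i}$ repeats an accepting $i$-transcript periodically, with one copy starting in column $0$. If $x$ passes $T_i$, use the true bits for $x$, and put the bit $1$ at the opening $\#$. Otherwise use any accepting transcript; one exists because $T_i$ has a model. Fill row $0$ with $(\#,1)$. Lift this configuration to a tiling of $\mathbb Z^3$.

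On $\Omega_n\times\{0,\dots,2^n-1\}^3$, let $S$ act on the first factor and let the $h_k$ shift the other coordinates cyclically. Color $(x,z)$ by the tile at $z$ in the tiling chosen for $x$.

Let $w_z$ be the word spelled in the row of $z$, strictly between $z$ and the last $\#$ to its left. This word does not depend on $x$, so $\psi(x,z)=(w_zx,z)$ is a permutation.

The four rules hold except near the boundary of the cube, and except in the rows for $T_i$ over points that fail $T_i$. If $q_{i,n}$ is the fraction of $\Omega_n$ that fails $T_i$, the exceptional fraction is at most $o(1)+\sum_i2^{-i}q_{i,n}$. This tends to $0$. ∎

**Proposition 11.** For every $\Pi_2$ real $\theta\in[0,1]$ there are a test $T$ and a word $w_*$ with $\theta(T)=\theta$. They can be computed from a program for $r$.

*Proof.* Put $\theta_m=\min_{m'\le m}\sup_kr(m',k)$, so that $\theta_m$ decreases to $\theta$. Call a binary string of length $m$ *light* if it has fewer than $m\theta_m+1$ ones. Lightness is computably enumerable.

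List the nonempty binary strings as $u_1,u_2,\dots$. By Fact A we can compute tests $R_i$ such that $R_i$ has a nonempty structure without failing points if $u_i$ is light, and has no model otherwise. By adding unused generators, we arrange that $R_i$ has $k_i$ generators, with $2\le k_1<k_2<\cdots$.

Take generators $a,c,q$ and two binary colorings, *gift* and *mark*. Let $w_*$ be the generator whose fixed points encode gift color $1$. Put $a_j=c^{-j}ac^j$. Let $Z_i$ be the set of marked points whose $c$-orbit has exactly $k_i$ points. The test $T_i$ imposes two conditions on $x$.

- If $x\in Z_i$, then $a_jx\in Z_i$ for all $0\le j<k_i$, and $x$ passes $R_i$ with these $a_j$ as the generators.
- If the gift colors of $x,qx,\dots,q^{|u_i|-1}x$ spell $u_i$, then $c^lq^jx\in Z_i$ for some $0\le j<2^i$ and $0\le l<k_i$.

*Every common model has upper gift density at most $\theta$.* Suppose that, along a subsequence, $u_i$ is spelled at a fraction of the points that is bounded away from zero. By the second condition, the density of $Z_i$ is also bounded away from zero. By the first condition, changing the $a_j$ at a vanishing fraction of the points makes them permutations of $Z_i$ that form a model of $R_i$. So $u_i$ is light.

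Thus, for each $m$, almost every point spells a light string of length $m$. The upper gift density is at most $\theta_m+1/m$ for every $m$, and hence at most $\theta$.

*Some common model has gift density tending to $\theta$.* Take $\Omega_n=\{0,\dots,2^n-1\}\times F_n$, with $q$ shifting the first coordinate cyclically and $|F_n|$ sufficiently divisible. Give the fiber over $z$ the gift color $\lfloor(z+1)\theta\rfloor-\lfloor z\theta\rfloor$. Every window that does not wrap around is then light.

Suppose $z\equiv2^{i-1}\pmod{2^i}$ and $u_i$ is light. Let $\Omega^{(i)}$, with permutations $\sigma_0,\dots,\sigma_{k_i-1}$, pass $R_i$ everywhere. Identify the fiber over $z$ with a union of copies of $\Omega^{(i)}\times\mathbb Z/k_i$. Put
$$c(y,j)=(y,j+1),\qquad a(y,j)=(\sigma_jy,j),$$
and mark the points with $j=0$. On all other fibers, $a$ and $c$ act trivially and nothing is marked.

We have $a_j(y,0)=(\sigma_jy,0)$. So for $n\ge i$, the test $T_i$ fails only where the window wraps around. This gives the required common model.

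Lemma 10 now yields a single test with $\theta(T)=\theta$.

*Computing the test from the program.* The construction of $T_i$ makes sense for every program number $e\ge1$, even if the program is not total. Call the result $T_{e,i}$. Add a generator $p$, and apply Lemma 10 once, to the family of all tests
$$\text{“if the $p$-orbit of $x$ has exactly $e$ points, then $x$ passes $T_{e,i}$.”}$$
Given $e$, add to the resulting fixed test the condition that the $p$-orbit of $x$ has exactly $e$ points. Every model of this test restricts to a common model of the $T_{e,i}$. Conversely, multiply the common model above by $\mathbb Z/e$, let $p$ rotate the new factor, and apply Lemma 10(b). ∎

**Proof of Theorem 1.** Part (b) follows from Propositions 9 and 11.

For (a), consider the behavior profiles of the games $G_n$ that have rational probabilities. Their payoffs and maximal deviation gains can be computed exactly. Let $\theta_m$ be the supremum of the first player's payoff over those profiles in which every deviation gains less than $1/m$. This is the supremum of a computable sequence of rationals, uniformly in $m$. By Lemma 5, compactness, and the density of rational profiles, the best equilibrium payoff equals $\inf_m\theta_m$. ∎

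**Proof of Corollary 2.** Let $\mathrm{TOT}$ be the set of indices $e\ge1$ of machines that halt on every input. This set is $\Pi^0_2$-complete.

(a) Lemma 5, applied with rational profiles, shows that membership is in $\Pi^0_2$. For hardness, let $r(m,k)$ indicate whether machine $e$ halts on input $m$ within $k$ steps. Then $\theta=1$ if $e\in\mathrm{TOT}$, and $\theta=0$ otherwise.

(b) Multiply the gift term of $u_A$ by a large integer $K$. The equilibria do not change, because A cannot influence the gifts. After rescaling each player's payoffs to $[0,1]$, the two possible best payoffs in (a) differ by at least $K/(K+5)$.

(c) Take $\theta=\sum_{e\in\mathrm{TOT}}4^{-e}$. This is a $\Pi_2$ real: let $r(m,k)$ be the sum of $4^{-e}$ over the machines $e\le k$ that halt within $k$ steps on all inputs up to $m$. The only Pareto-optimal point of $E(G)$ is $(\theta,0)$.

If $\sigma$ is a computable profile, then $\gamma_n(\sigma)$ is a computable sequence. Its limit, if it exists, is computable from the halting problem. But the base-$4$ digits of $\theta$ decide $\mathrm{TOT}$, which is not computable from the halting problem. ∎

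**Remark.** If $r(m,k)$ does not depend on $k$, lightness is decidable, and each $R_i$ can be a test that is always true or always false. Undecidability of membership, Corollary 2(b), and the existence of a game with a noncomputable best equilibrium payoff therefore do not depend on Fact A.

## 8. The individually rational payoff

**Proof of Theorem 4.** Deciding whether a test has a model is $\Pi^0_2$-hard. To see this, take the tests used for Corollary 2(a), which have $\theta(T)\in\{0,1\}$, and add the condition $w_*x=x$. We will construct from a test $T$ a game in which the individually rational payoff of a player V is $0$ exactly when $T$ has a model. This also gives the last assertion of the theorem, since an approximation algorithm would place the problem in $\Pi^0_1$.

The players are A, A′, B, B′ and V.

- B chooses a package and observes nothing.
- A and A′ both observe the signal $v$ of Section 3. A announces a forecast and a *password* in $\mathbb F_2^L$. A′ guesses A's positions $\tau$ and his password.
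- B′ guesses the old tokens of the current package, and then observes the package.
- V chooses in each period whether to observe $v$ or the package.

A *slip* occurs if A's forecast is wrong, or if A′ or B′ guesses incorrectly. V receives $1$ for a slip. In addition, V may place one bet of either of the following kinds.

- **Signal bet.** V guesses $\tau$ and the password, and names $D\subseteq\mathbb F_2^d$. He receives $\beta_D(v)$, minus $2$ if his guess is incorrect.
- **Position bet.** V guesses the old tokens and names $\varphi\in\Phi$. He receives $\varphi(\tau)$, minus $2$ if his guess is incorrect.

The other players always receive $0$. By never betting, V guarantees at least $0$.

*Suppose $T$ has no model.* Then there is $\kappa>0$ such that $\operatorname{fail}(\Omega)\ge\kappa|\Omega|$ for all structures. Fix the strategies of the four other players. Those of A and B define a profile of $G(T,0)$ in which B is always active, A always commits, and there are no gifts or bets. Choose $\eta\in(0,1]$ with $C\eta<\kappa$. Theorem 8 gives $\sum_{t\le n}e_t\ge\eta^{32}n$ for all $n$.

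Let $q_t\ge f_t$ be the probability of a slip in period $t$. Consider three strategies of V.

1. He never bets. This earns $q_t$.
2. He always observes $v$, guesses by simulating A′, and places the best signal bet. This earns at least $q_t+X_t-2q_t$.
3. He always observes the package, guesses by simulating B′, and places the best position bet. This earns at least $q_t+Y_t-2q_t$.

A simulated guess has the same error probability as the real one, because the actions of A′ and B′ affect nobody's signals. Mix these strategies with probabilities $3/5,1/5,1/5$. The mixture earns at least $e_t/5$ in period $t$. So V's individually rational payoff is at least $\eta^{32}/5$.

*Suppose $T$ has a model.* Let A and B use the honest forecasts and packages for a structure $\Omega$. In period $(k,x)$, the password bit of a link with parameters $a,w$ is the type-$0$ coin of period $(k-1,wx)$. From block $3$ on, A′ and B′ can always guess correctly, so there are no slips.

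Consider a period $(k,x)$ with $k\ge3$ and $x$ passing $T$. Fix a pure strategy of V, and condition on his history. The other players do not react to V, so this amounts to conditioning on the signals and packages that he saw. We show that neither kind of bet has positive expected value.

For a signal bet, consider the periods cited by the slots and the periods used in the password. If V observed the package in any of them, a coin that he must guess is still uniform. The penalty then cancels any gain. Otherwise he observed only signals in these periods. These periods include all earlier packages that contain the current old tokens, and the old link tokens come in complete pairs. By the independence established in the proof of Lemma 7(a), the current signal is then uniform given his history. So $\beta_D$ has mean zero.

For a position bet, suppose V observed only the signal in a period cited by some slot. The slope of a port token of that slot is then still uniform, and the penalty cancels any gain. Otherwise he saw none of the cited coins. Then $\varphi(\tau)$ has mean at most zero, as in Lemma 7(c).

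Thus V's average payoff is $O(\operatorname{fail}(\Omega)/|\Omega|+|\Omega|/n)$. Along a model of $T$ this can be made arbitrarily small, so his individually rational payoff is $0$. ∎
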